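\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Bil}{\operatorname{Bil}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Jac}{\mathbf{r}}

\subjclass{22E50 (primary); 11F70, 06A07 (secondary)}
\keywords{Mirabolic subgroup, Kirillov model, Speh representation, derivatives, invariant pairing}

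\title{Bernstein's theorem for the stabilizer of several vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field, and let $D_{n,m}$ be the subgroup of $\GL_n(F)$ fixing $m$ linearly independent vectors. We show that if $\pi$ is an irreducible smooth complex representation of $\GL_n(F)$ whose Zelevinsky segments all have length at least $m$, then every $D_{n,m}$-invariant bilinear form on $\pi\times\pi^\vee$ is $\GL_n(F)$-invariant. For $m=1$ this is Bernstein's theorem on the mirabolic subgroup. We deduce that an irreducible unitary representation remains irreducible on $D_{n,m}$ if and only if all its segments have length at least $m$. The case of the first result where all the lengths equal $m$ is a conjecture of Lapid and Mao.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$ and set $G_n:=\GL_n(F)$. For $0\leq m\leq n$ put
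\[D_{n,m}:=\left\{\begin{pmatrix} g & x\\ 0& I_m\end{pmatrix}:\ g\in G_{n-m}\right\}\subset G_n,\]
so that $P_n:=D_{n,1}$ is the mirabolic subgroup. Kirillov's conjecture, which goes back to \cite{Kir}, states that irreducible unitary representations of a general linear group over a local field remain irreducible on the mirabolic subgroup. Bernstein \cite{Ber} proved it over $F$, and Baruch \cite{Bar} over $\R$ and $\C$. Bernstein obtained it from a statement about an arbitrary irreducible smooth representation $\pi$ of $G_n$: every $P_n$-invariant bilinear form on $\pi\times\pi^\vee$ is $G_n$-invariant. This is the reason why the inner product of a unitary generic representation can be computed in its Kirillov model.

Lapid and Mao \cite{LM} extended the Kirillov model and the local Rankin--Selberg integrals to what they call \emph{$m$-homogeneous} representations. These are the irreducible representations whose segments, in Zelevinsky's classification \cite{Z}, all have length $m$. For $m=1$ they are the generic representations, and the main examples for $m>1$ are the Speh representations. In this theory $D_{n,m}$ takes the place of $P_n$. Lapid and Mao constructed an explicit $D_{n,m}$-invariant pairing on Kirillov--Shalika models and used Bernstein's theorem to show that this particular pairing is $G_n$-invariant. They conjectured that for $m$-homogeneous $\pi$, \emph{every} $D_{n,m}$-invariant bilinear form on $\pi\times\pi^\vee$ is $G_n$-invariant (\cite[\S4]{LM}; it is Conjecture 4.6 in the preprint version). Our first result proves this conjecture, for a larger class of representations.

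\begin{thm}\label{main}
Let $1\leq m\leq n$, and let $\pi$ be an irreducible smooth representation of $G_n$ whose segments all have length at least $m$. Then every $D_{n,m}$-invariant bilinear form on $\pi\times\pi^\vee$ is a multiple of the canonical pairing.
\end{thm}

For $m=1$ the hypothesis is empty, so Theorem \ref{main} contains Bernstein's theorem for all irreducible representations. Our second result is the corresponding extension of Kirillov's conjecture. The segments of an irreducible unitary representation are by definition those of its space of smooth vectors.

\begin{thm}\label{unitary}
Let $1\leq m\leq n$. An irreducible unitary representation of $G_n$ remains irreducible on $D_{n,m}$ if and only if all its segments have length at least $m$.
\end{thm}

For unitary $m$-homogeneous representations, irreducibility can also be read off from the inner product formula of \cite{LM}. Theorem \ref{unitary} shows that the hypothesis of Theorem \ref{main} is necessary when $\pi$ is unitarizable. We do not claim that it is necessary for every $\pi$.

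Bernstein's proof shows that all $P_n$-invariant distributions on $G_n$ are invariant under conjugation. No such statement holds for $m\geq 2$, since the conclusion of Theorem \ref{main} then fails for unitary generic representations. We use derivatives instead. A filtration of the restriction to $D_{n,m}$ reduces the problem to showing that certain twisted Jacquet modules of $\pi$ and $\pi^\vee$ cannot be paired. This is Theorem \ref{vanishing}. It extends Chan's theorem \cite{Ch1} on the asymmetry of left and right derivatives, which compares irreducible quotients or irreducible submodules of single derivatives, to all homomorphisms between iterated derivatives (Corollary \ref{asymmetry}).

The proof of Theorem \ref{vanishing} has two parts. Let $\sigma$ be obtained from $\pi$ by taking the highest derivative $m$ times. First, the Kirillov model property of certain \emph{reducible} representations, in the form of Zelevinsky's homogeneity theorem, shows that $\sigma$ occurs in a Jacquet module of every irreducible quotient of an $m$-fold derivative of $\pi$. Second, we regard the cuspidal supports occurring in the Jacquet modules of $\pi$ as lattice points. A nonzero pairing then gives a vector $\alpha$ such that the points attached to $\sigma$ can be translated both by $\alpha$ and by $-\alpha$ without violating a certain system of linear inequalities. We show that enough of these inequalities are attained by $\sigma$ to force $\alpha=0$.

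The convex hulls of these lattice points are the analogues for $G_n$ of the character polytopes of Tingley and Webster \cite{TW}. The inequalities involve Greene's invariants \cite{Gr}, that is, the shape in the Robinson--Schensted--Knuth correspondence, which Gurevich and Lapid \cite{GL} introduced in the representation theory of $G_n$. We prove directly the facts that we need about them.

\section{Setting}

Representations are smooth and complex, except for the unitary representations of \S\ref{section unitary}. We fix a nontrivial character $\psi$ of $F$, put $\nu=|\det|$, and write $\M_{a,b}$ for the $a\times b$ matrices over $F$. If $V,V'$ are representations of a group $H$ and $\chi$ is a character of $H$, then $\Bil_H(V,V',\chi)$ is the space of bilinear forms satisfying $\beta(hv,hv')=\chi(h)\beta(v,v')$. We write $\times$ for normalized parabolic induction and $\Jac_{l,n-l}$ for the normalized Jacquet functor, both with respect to block upper triangular subgroups.

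Let $V$ be a representation of $G_n$ of finite length. If $\tau\otimes\omega$ is an irreducible subquotient of $\Jac_{l,n-l}(V)$ for some $0\leq l\leq n$, we call $\tau$ a \emph{left factor} and $\omega$ a \emph{right factor} of $V$, and we say that they are \emph{complementary}. A left factor of a left factor is a left factor, and likewise on the right. By Casselman's pairing, $\tau$ is a left factor of $V^\vee$ if and only if $\tau^\vee$ is a right factor of $V$.

We use the exact functors $\Phi^\pm,\Psi^\pm$ as normalized in \cite[\S3]{BZ77}. The derivatives of a representation $M$ of $P_n$ are $M^{(k)}=\Psi^-(\Phi^-)^{k-1}M$. For a representation $V$ of $G_n$, the derivative $V^{(k)}$ is the space of Whittaker coinvariants of $\Jac_{n-k,k}(V)$ with respect to $G_k$. The left derivative ${}^{(k)}V$ is obtained in the same way from $\Jac_{k,n-k}(V)$. We allow $k=0$. Left derivatives commute with right derivatives, by transitivity of Jacquet functors. We abbreviate $(\cdots(V^{(k_1)})\cdots)^{(k_m)}$ to $V^{(k_1,\dots,k_m)}$, and similarly on the left.

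\begin{prop}\label{derivatives}
\begin{enumerate}[1)]
\item A representation $M$ of $P_n$ has the decreasing filtration by the submodules $(\Phi^+)^{k-1}(\Phi^-)^{k-1}M$, with successive quotients $(\Phi^+)^{k-1}\Psi^+(M^{(k)})$, $1\leq k\leq n$.
\item The space $\Bil_{P_n}((\Phi^+)^{k-1}\Psi^+W,(\Phi^+)^{k'-1}\Psi^+W',1)$ is zero if $k\neq k'$. If $k=k'$, it is naturally isomorphic to $\Bil_{G_{n-k}}(W,W',\nu^{-1})$.
\item $(V_1\times V_2)^{(k)}$ has a filtration with successive quotients $V_1^{(j)}\times V_2^{(k-j)}$.
\item If $V$ has finite length, then $(V^{(k)})^\vee\simeq{}^{(k)}(V^\vee)$.
\end{enumerate}
\end{prop}
\begin{proof}
Parts 1) to 3) are in \cite[\S\S3--4]{BZ77}. Part 4) is in \cite[\S2]{CS}.
\end{proof}

Following \cite[\S5]{Z}, we say that a representation $M$ of $P_n$ is \emph{homogeneous of depth $d$} if $M^{(k)}=0$ for $k>d$ and every nonzero submodule of $M$ has nonzero $d$-th derivative. We apply this to representations of $G_n$ by restriction. When $d=n$ and $\dim M^{(n)}=1$, it says that $M$ has a Kirillov model. For fixed $d$, the property is stable under submodules and extensions. It should not be confused with the $m$-homogeneity of the introduction.

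We choose a representative $\rho$ in each \emph{line} $\{\nu^j\rho: j\in\Z\}$ of irreducible cuspidal representations, and write $\deg\rho=k$ if $\rho$ is a representation of $G_k$. For integers $a\leq b$, the segment $[a,b)_\rho=\{\nu^a\rho,\dots,\nu^{b-1}\rho\}$ has \emph{length} $b-a$. We denote by $Z(\m)$ the irreducible representation attached by Zelevinsky to a multisegment $\m$. Empty segments are ignored in this notation, and the segments of $Z(\m)$ are the nonempty members of $\m$.

\begin{prop}\label{zelevinsky}
Let $\m=\sum_{i=1}^r[a_i,b_i)_{\rho_i}$ be a sum of nonempty segments, numbered so that the $a_i$ are non-increasing on each line. Put $d=\sum_i\deg\rho_i$ and $\zeta(\m)=Z([a_1,b_1)_{\rho_1})\times\dots\times Z([a_r,b_r)_{\rho_r})$.
\begin{enumerate}[1)]
\item $\zeta(\m)$ is homogeneous of depth $d$, and $Z(\m)$ is a submodule of $\zeta(\m)$.
\item $Z(\m)$ has multiplicity one in $\zeta(\m)$. Every other composition factor is some $Z(\n)$, where $\n$ is obtained from $\m$ by a sequence of replacements
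\[[a,b)_\rho+[a',b')_\rho\ \longmapsto\ [a,b')_\rho+[a',b)_\rho\qquad(a<a'\leq b<b').\]
The Grothendieck ring of the groups $G_n$, $n\geq0$, is the polynomial ring on the $Z([a,b)_\rho)$ with $a<b$.
\item $Z(\m)^{(d)}=Z(\sum_i[a_i,b_i-1)_{\rho_i})$, and $Z(\m)^\vee=Z(\m^\vee)$. If $r=1$, then $Z(\m)^{(k)}=0$ for $k\neq0,d$.
\item $Z(\m+\n)$ is a subquotient of $Z(\m)\times Z(\n)$. The two are equal if no line meets both $\m$ and $\n$.
\item Suppose that all $\rho_i$ equal $\rho$, that $a_1>\dots>a_r$ and that $b_1>\dots>b_r$. Then the composition factors of $\bigoplus_l\Jac_{l,n-l}(Z(\m))$ are the
\[Z\Big(\sum_i[a_i,c_i)_\rho\Big)\otimes Z\Big(\sum_i[c_i,b_i)_\rho\Big),\qquad a_i\leq c_i\leq b_i,\quad c_1>\dots>c_r,\]
each occurring once.
\end{enumerate}
\end{prop}
\begin{proof}
Part 1) is \cite[Theorems 6.1 and 6.2]{Z}. Parts 2) to 4) are in \cite[\S\S3, 7, 8]{Z}. Part 5) is the description of the Jacquet modules of ladder representations due to Kret and Lapid \cite{KL}, written in Zelevinsky's parametrization.
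\end{proof}

We call $d$ the depth of $\pi=Z(\m)$. If all the segments of $\pi$ have length at least $m$, we set
\[\pi_{[m]}:=Z\Big(\sum_i[a_i,b_i-m)_{\rho_i}\Big)=\pi^{(d,\dots,d)}\qquad(m\text{ derivatives}).\]
This is a representation of $G_{n-dm}$, and part 3) gives
\begin{equation}\label{dual sigma}
\big((\pi^\vee)_{[m]}\big)^\vee\simeq\nu^m\pi_{[m]}.
\end{equation}
For any irreducible $\omega$, let $\lambda(\omega)=(\lambda_1\geq\lambda_2\geq\cdots)$ be the partition in which $\lambda_j$ is the sum of the $\deg\rho_i$ over the segments of length at least $j$. Thus $\lambda_1,\lambda_2,\dots$ are the depths of the successive highest derivatives of $\omega$, starting with $\omega$ itself, and $\omega^{(\lambda_1,\lambda_2,\dots)}$ has dimension one.

The following twisted Jacquet modules play for $D_{n,m}$ the role that derivatives play for $P_n$.

\begin{definition}
An \emph{$m$-datum} is a sequence $\theta=(\xi_1,\dots,\xi_t)$, $t\geq0$, where $\xi_j\in\M_{r_{j-1},r_j}$ has rank $r_j$ and $m=r_0\geq r_1\geq\dots\geq r_t\geq1$. We put $|\theta|=r_0+\dots+r_t$ and $-\theta=(-\xi_1,\dots,-\xi_t)$. Let $N_\theta$ be the unipotent radical of the standard parabolic subgroup of $G_{|\theta|}$ of type $(r_t,\dots,r_0)$. Define a character of $N_\theta$ by
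\[\psi_\theta(u)=\psi\Big(\sum_{j=1}^t\tr(\xi_ju_j)\Big),\]
where the $u_j\in\M_{r_j,r_{j-1}}$ are the blocks of $u$ just above the diagonal. For a representation $V$ of $G_n$ with $n\geq|\theta|$, we denote by $V_\theta$ the space of $(N_\theta,\psi_\theta)$-coinvariants of $\Jac_{n-|\theta|,|\theta|}(V)$. It is a representation of $G_{n-|\theta|}$.
\end{definition}

The nilpotent matrix defining $\psi_\theta$ has for Jordan type the partition $\mu(\theta)$ transposed to $(r_0,\dots,r_t)$. This partition has exactly $m$ parts, the largest being $t+1$. We use the following case of the results of M{\oe}glin and Waldspurger \cite[I.11, I.16, I.17, II.2]{MW}, completed by Varma \cite{Var} for $p=2$. It is the reason for taking $F$ of characteristic zero.

\begin{thm}\label{MW}
Let $\omega$ be an irreducible representation of $G_{|\theta|}$. If $\omega_\theta\neq0$, then $\mu(\theta)\leq\lambda(\omega)$ in the dominance order. If $\mu(\theta)=\lambda(\omega)$, then $\dim\omega_\theta=1$.
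\end{thm}

\section{The asymmetry of iterated derivatives}

\subsection{Irreducible quotients of derivatives}

We start with two lemmas on representations which need not be irreducible. The first is a variation on an argument of \cite[\S4]{BZ77}.

\begin{lemma}\label{left right}
Let $1\leq d\leq n$, and let $V$ be a representation of $G_n$ of finite length with $V^{(k)}=0$ for $k>d$. Then ${}^{(d)}V\simeq\nu V^{(d)}$.
\end{lemma}
\begin{proof}
The derivatives of $V^\vee$ of order greater than $d$ also vanish, since an irreducible representation and its contragredient have the same depth. So $S=(\Phi^+)^{d-1}\Psi^+(V^{(d)})$ is a $P_n$-submodule of $V$, and we have the analogous submodule $S'$ of $V^\vee$. By Proposition \ref{derivatives}, the restriction of the canonical pairing to $S\times S'$ corresponds to a form $\beta\in\Bil_{G_{n-d}}(V^{(d)},(V^\vee)^{(d)},\nu^{-1})$.

Let $W$ be the left kernel of $\beta$. Then $(\Phi^+)^{d-1}\Psi^+W$ is orthogonal to $S'$. By parts 1) and 2) of Proposition \ref{derivatives}, it has no nonzero invariant pairing with $V^\vee/S'$. It is therefore orthogonal to all of $V^\vee$, and $W=0$. The right kernel vanishes for the same reason. Hence $\nu V^{(d)}\simeq((V^\vee)^{(d)})^\vee\simeq{}^{(d)}V$.
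\end{proof}

The second lemma realizes derivatives as germs of Kirillov functions, an idea due to Cogdell and Piatetski-Shapiro \cite{CPS}.

\begin{lemma}\label{germs}
Let $V$ be a representation of $G_n$ which is homogeneous of depth $d\leq n$, and let $\tau$ be an irreducible submodule of $V^{(k)}$, where $0\leq k\leq d$. Then $\Hom_{G_{n-d}}(\tau^{(d-k)},V^{(d)})\neq0$.
\end{lemma}
\begin{proof}
For $k=d$ there is nothing to prove, and for $k=0$ the claim follows from homogeneity. Assume $0<k<d$ and put $l=n-k$. For $j<d$, the module $(\Phi^-)^jV$ is homogeneous of depth $d-j$. Indeed, if $W$ is a nonzero submodule of it, then $(\Phi^+)^jW$ is a nonzero submodule of $V$ with $d$-th derivative $W^{(d-j)}$. It therefore suffices to construct a nonzero $P_l$-homomorphism $\tau\to(\Phi^-)^kV$, and to take its $(d-k)$-th derivative.

Put $M=(\Phi^-)^{k-1}V$, a representation of $P_{l+1}=G_l\ltimes U$. The submodule $M^U$ has no derivative of order greater than one, whereas $M$ is homogeneous of depth at least two. Hence $M^U=0$. Let $p:M\to\nu^{1/2}\Phi^-M$ be the projection onto the twisted $U$-coinvariants, which is $P_l$-equivariant. For $v\in M$ and $g\in G_l$, set $f_v(g)=p(gv)$. By smoothness, $f_v(g)=0$ when the last row of $g$ is large. Let $M_0$ be the kernel of $M\to\nu^{1/2}\Psi^-M$. The isomorphism $M_0\simeq\Phi^+\Phi^-M$ says that $v\mapsto f_v$ identifies $M_0$ with the space of all smooth $P_l$-equivariant functions $G_l\to\nu^{1/2}\Phi^-M$ with compact support modulo $P_l$. If $f_v=0$ and $u\in U$, then $uv-v\in M_0$ and $f_{uv-v}=0$, so $uv=v$. Thus $v\mapsto f_v$ is injective on all of $M$.

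Let $M_\tau\supsetneq M_0$ be the preimage of $\nu^{1/2}\tau$ in $M$. Let $z=\varpi I_l$, with $\varpi$ a uniformizer, and let $c$ be the scalar by which $z$ acts on $\nu^{1/2}\tau$. For $v\in M_\tau$ we have $zv-cv\in M_0$, so the sequence $c^{-j}f_v(z^j)$ is constant for large $j$. Call its eventual value $p_\infty(v)$. The map $p_\infty$ is $P_l$-equivariant and vanishes on $M_0$, so it induces a $P_l$-homomorphism $\tau\to\Phi^-M$.

Suppose $p_\infty=0$ and let $v\in M_\tau$. The orbit of $v$ under $K=\GL_l(\mathcal O_F)$ is finite, so $f_v$ vanishes on $z^jK$ for large $j$. As $G_l=P_lz^{\Z}K$, the function $f_v$ has compact support modulo $P_l$. By injectivity $v\in M_0$. This contradicts $M_\tau\neq M_0$.
\end{proof}

For $m=1$, results close to the next proposition appear in Chan's work on simple quotients of derivatives \cite{Ch2}.

\begin{prop}\label{quotients}
Let $\pi$ be an irreducible representation of $G_n$ whose segments all have length at least $m$. Let $X$ be either $\pi^{(k_1,\dots,k_m)}$ with all $k_j\geq0$, or $\pi_\theta$ for an $m$-datum $\theta$. Then $\pi_{[m]}$ is a left factor of every irreducible quotient of $X$.
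\end{prop}
\begin{proof}
We first show, by induction on $m$, that $\pi_{[m]}$ is a left factor of every irreducible \emph{submodule} $\tau$ of $\pi^{(k_1,\dots,k_m)}$. The case $m=0$ is trivial. For $m\geq1$, write $\pi=Z(\m)$, let $d$ be its depth, and put $V=\pi^{(k_1,\dots,k_{m-1})}$. This is a submodule of $\zeta(\m)^{(k_1,\dots,k_{m-1})}$. The latter has a filtration whose quotients are of the form
\[Z([a_1,b_1-e_1)_{\rho_1})\times\dots\times Z([a_r,b_r-e_r)_{\rho_r}),\qquad0\leq e_i\leq m-1.\]
These segments are nonempty, and their left ends are unchanged. So each quotient is homogeneous of depth $d$ by Proposition \ref{zelevinsky}, and hence so is $V$. Applying Lemma \ref{left right} to $V$ and to $\pi$, we find
\[V^{(d)}\simeq\nu^{-1}\cdot{}^{(d)}V\simeq\big(\nu^{-1}\cdot{}^{(d)}\pi\big)^{(k_1,\dots,k_{m-1})}\simeq(\pi_{[1]})^{(k_1,\dots,k_{m-1})}.\]
By Lemma \ref{germs}, some irreducible submodule $\tau'$ of this representation is a subquotient of $\tau^{(d-k_m)}$, and thus a left factor of $\tau$. The induction hypothesis for $\pi_{[1]}$ shows that $\pi_{[m]}$ is a left factor of $\tau'$, hence of $\tau$.

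Next, for $V$ of finite length let $V^*$ be the twist of $V^\vee$ by $g\mapsto{}^tg^{-1}$. The contravariant functor $V\mapsto V^*$ is exact, and fixes each irreducible representation up to isomorphism \cite{GK}. Twisting by $g\mapsto{}^tg^{-1}$ exchanges left and right derivatives, so part 4) of Proposition \ref{derivatives} gives $(V^*)^{(k)}\simeq(V^{(k)})^*$. Thus $\pi^{(k_1,\dots,k_m)}$ is isomorphic to its image under $*$, and each of its irreducible quotients is isomorphic to a submodule. This proves the proposition for derivatives.

Finally let $\tau$ be an irreducible quotient of $\pi_\theta$, and put $l=n-|\theta|$. The space $L$ of $G_l$-coinvariants of $\Jac_{l,n-l}(\pi)\otimes\tau^\vee$ is a representation of $G_{n-l}$ of finite length. The linear dual of $L_\theta$ is $\Hom_{G_l}(\pi_\theta,\tau)$, so $L$ has a composition factor $\omega$ with $\omega_\theta\neq0$. By Theorem \ref{MW}, $\lambda(\omega)$ has at most $m$ parts. Write it as $(k_1,\dots,k_m)$, adding zeros if necessary. By exactness $L^{(k_1,\dots,k_m)}\neq0$. This means that $\tau$ is a quotient of $\pi^{(k_1,\dots,k_m)}$, and the previous case applies.
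\end{proof}

\subsection{Cuspidal supports in Jacquet modules}\label{section cuts}

We fix a line, with representative $\rho$. Let $\delta_u$ be the characteristic function of $\{u\}\subset\Z$. For a function $f$ on $\Z$ and a finite set $\Omega\subset\Z$, write $f(\Omega)=\sum_{u\in\Omega}f(u)$. If $\tau$ is irreducible and $\nu^j\rho$ has multiplicity $n_j$ in its cuspidal support, put
\[\wt(\tau)=\sum_jn_j(\delta_{j+1}-\delta_j).\]
This function determines the $n_j$, and $\wt(Z([a,b)_\rho))=\delta_b-\delta_a$.

In this subsection, $(a_i,b_i)_{i\in I}$ is a finite family of pairs of integers with $a_i\leq b_i$, and $\pi$ is an irreducible representation whose segments on our line are the nonempty $[a_i,b_i)_\rho$. It will be important that $a_i=b_i$ is allowed. Put $A=\sum_i\delta_{a_i}$ and $B=\sum_i\delta_{b_i}$. A \emph{cut} of $\pi$, relative to this family, is a function
\[C=A+\wt(\tau)=B-\wt(\omega),\]
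where $\tau$ and $\omega$ are complementary left and right factors of $\pi$.

Order $I$ by declaring $i\preceq j$ when $a_j\leq a_i$ and $b_i\leq b_j$, indices with the same pair being put in an arbitrary total order. Let $g_k$ be the largest cardinality of a union of $k$ chains of $I$, empty chains being allowed.

\begin{lemma}\label{upper}
For every cut $C$ of $\pi$ and every finite $\Omega\subset\Z$, we have $C(\Omega)\leq g_{|\Omega|}$.
\end{lemma}
\begin{proof}
Put $k=|\Omega|$. By Greene's theorem \cite{Gr}, there is a partition of $I$ into antichains $L_1,\dots,L_s$ such that $g_k=\sum_j\min(k,|L_j|)$. An antichain can be numbered so that both the $a_i$ and the $b_i$ are strictly decreasing. By part 5) of Proposition \ref{zelevinsky}, each cut of $\pi_j=Z(\sum_{i\in L_j}[a_i,b_i)_\rho)$ is the characteristic function of a set with $|L_j|$ elements. Empty segments do not affect this: if $i\in L_j$ and $a_i=b_i$, then no other $i'\in L_j$ satisfies $a_{i'}\leq a_i\leq b_{i'}$.

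Now $\pi$ is a subquotient of the product of the $\pi_j$ and of a representation supported on other lines. By the geometric lemma, $C$ is a sum of cuts $C_j$ of the $\pi_j$. Each satisfies $C_j(\Omega)\leq\min(k,|L_j|)$.
\end{proof}

By an \emph{$\Omega$-system} we mean a family $(I_u)_{u\in\Omega}$ of pairwise disjoint chains of $I$ such that $a_i\leq u\leq b_i$ for all $i\in I_u$. Its \emph{size} is $\sum_u|I_u|$. The next proof degenerates a sum of rank one matrices, in the way Sturmfels and Sullivant \cite{SS} degenerate secant varieties.

\begin{lemma}\label{lower}
For every $\Omega$-system $(I_u)$, there is a cut $C$ of $\pi$ with $C(\Omega)\geq\sum_u|I_u|$.
\end{lemma}
\begin{proof}
By part 4) of Proposition \ref{zelevinsky} and the geometric lemma, we may assume that $\pi$ is supported on our line. Let $J$ be a finite interval of $\Z$ containing $\Omega$ and all the $a_i,b_i$. Let $\mathfrak b$ be the algebra of complex upper triangular matrices indexed by $J\times J$. The classes $Z([a,b)_\rho)$ with $a<b$ in $J$ generate a polynomial ring, which contains $\pi$ and all its left and right factors. Sending $Z([a,b)_\rho)$ to the matrix entry $x_{ab}$, we attach to each element $V$ of this ring a polynomial function $f_V$ on the unipotent matrices of $\mathfrak b$. The geometric lemma and the case $r=1$ of part 5) of Proposition \ref{zelevinsky} give
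\[f_\pi(xy)=\sum_{\tau\otimes\omega}f_\tau(x)f_\omega(y).\]
Here the sum runs over the composition factors of all the $\Jac_{l,n-l}(\pi)$, with multiplicity.

Put $e=\sum_i(b_i-a_i)^2$. Each replacement in part 2) of Proposition \ref{zelevinsky} permutes the right ends, and increases the sum of the squares of the lengths by $2(a'-a)(b'-b)>0$. Invert the unitriangular relations given there, and record each empty segment $[a,a)_\rho$ by a factor $x_{aa}$. We find that $f_\pi$ is the restriction of a polynomial on $\mathfrak b$ of the form
\begin{equation}\label{Q}
Q(x)=\prod_ix_{a_ib_i}+\sum_{b'}c_{b'}\prod_ix_{a_ib'_i},
\end{equation}
where $b'$ runs over the rearrangements of $(b_i)$ with $b_i'\geq a_i$ and $\sum_i(b'_i-a_i)^2>e$.

For an invertible diagonal matrix $h$, write $h^C=\prod_uh_{uu}^{C(u)}$. Then $Q(hxh')=h^Ah'^BQ(x)$ and $f_\omega(hyh^{-1})=h^{-\wt(\omega)}f_\omega(y)$. Hence, for unipotent $x$ and $y$,
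\[Q(xhy)=h^Bf_\pi(x\cdot hyh^{-1})=\sum_{\tau\otimes\omega}h^{B-\wt(\omega)}f_\tau(x)f_\omega(y).\]
By homogeneity and density, it follows that in the polynomial $Q(xhy)$, with $x,y\in\mathfrak b$, only monomials $h^C$ with $C$ a cut occur.

Let $q$ be the maximum of $C(\Omega)$ over all cuts. Let $E$ be the diagonal matrix with entries $1$ on $\Omega$ and $0$ elsewhere, and let $z$ be an indeterminate. We claim that
\begin{equation}\label{degree}
\deg_zQ(w+z\,xEy)\leq q\qquad\text{for all }w,x,y\in\mathfrak b.
\end{equation}
By density we may take $x$ invertible. With $h_z=1+(z-1)E$, we then have
\[w+z\,xEy=x\cdot h_z\cdot(h_z^{-1}x^{-1}w+Ey).\]
The last factor is upper triangular with entries in $\C[z^{-1}]$, and $h_z^C=z^{C(\Omega)}$. This proves (\ref{degree}).

We now choose $w,x,y$. Let $u\in\Omega$. For $i,j\in I_u$, the inequality $a_i<a_j$ implies $-b_i\leq-b_j$. So there is a convex function $\varphi_u:\R\to\R$ which has $-b_i$ as a subgradient at $a_i$, for every $i\in I_u$. For $a,b\in J$ put
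\[s_u(a)=a^2+2\varphi_u(a),\qquad s'_u(b)=b^2-2\min_{a'\in J}\big(\varphi_u(a')+a'b\big).\]
Then $s_u(a)+s'_u(b)\geq(b-a)^2$, with equality if $(a,b)=(a_i,b_i)$ for some $i\in I_u$. For $\varepsilon>0$, set
\[w_{ab}=\varepsilon^{(b-a)^2}\quad(a\leq b),\qquad x_{au}=\varepsilon^{s_u(a)},\quad y_{ub}=\varepsilon^{s'_u(b)}\quad(u\in\Omega,\ a\leq u\leq b),\]
all other entries being zero. As $\varepsilon\to0$, we have coefficientwise
\[\varepsilon^{-(b-a)^2}(w+z\,xEy)_{ab}\longrightarrow1+n_{ab}z,\]
where the $n_{ab}$ are nonnegative integers and $n_{a_ib_i}\geq1$ for $i\in\bigcup_uI_u$. By (\ref{Q}),
\[\varepsilon^{-e}Q(w+z\,xEy)\longrightarrow\prod_{i\in I}(1+n_{a_ib_i}z).\]
The limit has degree at least $\sum_u|I_u|$. By (\ref{degree}) it has degree at most $q$.
\end{proof}

We call a finite set $\Omega\subset\Z$ \emph{saturated} if there is an $\Omega$-system of size $g_{|\Omega|}$. By Lemma \ref{lower}, the bound of Lemma \ref{upper} is attained for such a set.

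\begin{lemma}\label{saturated}
If $\alpha:\Z\to\Z$ satisfies $\alpha(\Omega)=0$ for every saturated $\Omega$, then $\alpha=0$.
\end{lemma}
\begin{proof}
It suffices to find saturated sets $\Omega_0\subset\Omega_1\subset\dots\subset\Omega_{|I|}$ with $|\Omega_k|=k$. Indeed $\alpha$ then vanishes at each point of $\Omega_{|I|}$. Moreover $g_k=|I|$ for $k\geq|I|$, so $\Omega_{|I|}\cup\{u\}$ is saturated for every $u$, and $\alpha$ vanishes everywhere.

Fix $T\geq1$ with $T\geq b_i-a_i$ for all $i$. A \emph{walk} is a function $x:\{0,\dots,T\}\to\Z$ with $x(0)$ even and $|x(t+1)-x(t)|=1$. Its \emph{origin} is $x(0)/2$. We say that $x$ \emph{visits} $i\in I$ if $x(b_i-a_i)=a_i+b_i$. The indices visited by a walk with origin $u$ form a chain and satisfy $a_i\leq u\leq b_i$. Conversely, for each chain there is a walk visiting all its elements.

Thus there are $k$ walks visiting $g_k$ indices in all, and we claim that they can be chosen with disjoint graphs. Pointwise maxima and minima of walks are walks, so we may first assume $x_1\leq\dots\leq x_k$. Put $x_1'=x_1$ and $x'_j=\max(x_j,x'_{j-1}+2)$. The walks $x_j'$ are disjoint. By induction on $j$, each of $x_j(t),x_j(t)+2,\dots,x'_j(t)$ belongs to $\{x'_1(t),\dots,x'_j(t)\}$. This proves the claim. Call a family of $k$ disjoint walks \emph{optimal} if it visits $g_k$ indices. Its set of origins is then saturated.

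It remains to show that the origins of an optimal family of $k$ walks are among the origins of some optimal family of $k+1$ walks. We use the augmenting path argument for network flows. Represent each point $(t,x)$, with $0\leq t\leq T$ and $x\equiv t\bmod 2$, by an arc whose weight is the number of $i$ with $(b_i-a_i,a_i+b_i)=(t,x)$. Add arcs of weight zero from $(t,x)$ to $(t+1,x\pm1)$, from a source to each $(0,x)$, and from each $(T,x)$ to a sink. Families of $k$ disjoint walks are the same as flows of value $k$ taking the values $0$ and $1$, and the weight of the flow is the number of indices visited.

Let $\phi$ and $\phi'$ be optimal flows of values $k$ and $k+1$. Their difference is finitely supported and has value one. So there is a simple path $\gamma$ from the source to the sink which uses only arcs of $\phi'\setminus\phi$, forwards, and arcs of $\phi\setminus\phi'$, backwards. Then $\phi+\gamma$ and $\phi'-\gamma$ are $\{0,1\}$-valued flows of values $k+1$ and $k$. Their weights add up to $g_{k+1}+g_k$, so both are optimal. Since $\gamma$ uses just one arc at the source, the origins of $\phi+\gamma$ are those of $\phi$ together with one more point.
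\end{proof}

\subsection{The vanishing theorem}

\begin{thm}\label{vanishing}
Let $m\geq1$, and let $\pi$ be an irreducible representation of $G_n$ of depth $d$ whose segments all have length at least $m$. Let $X$ be a representation of $G_l$ of the form $\pi^{(k_1,\dots,k_m)}$, or $\pi_\theta$ for an $m$-datum $\theta$. Let $X'$ be a representation of $G_l$ obtained from $\pi^\vee$ in either of these two ways. If $l\neq n-dm$, then
\[\Bil_{G_l}(X,X',\nu^{-m})=0.\]
\end{thm}
\begin{proof}
Put $\sigma=\pi_{[m]}$, and suppose that $\beta$ is a nonzero form in this space. A composition series of $\Jac_{l,n-l}(\pi)$ induces a finite filtration of $X$, each quotient of which is a direct sum of copies of one left factor of $\pi$. Consequently every nonzero quotient of $X$ has an irreducible quotient, and the irreducible subquotients of $X^\vee$ are the contragredients of those of $X$. The same holds for $X'$. The Bernstein center splits $X$ into a finite direct sum according to cuspidal support. Replacing $X$ by a summand on which $\beta$ is nonzero, we assume that all its irreducible subquotients have the same cuspidal support. The conclusion of Proposition \ref{quotients} still holds for this summand.

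The quotient of $X$ by the left kernel of $\beta$ is nonzero and embeds in $\nu^{-m}X'^\vee$. Choose an irreducible quotient $\tau$ of it. Then $(\nu^m\tau)^\vee$ is a left factor of $\pi^\vee$. Together with Proposition \ref{quotients}, this gives:
\begin{equation}\label{first}
\sigma\text{ is a left factor of }\tau,\text{ and }\nu^m\tau\text{ is a right factor of }\pi.
\end{equation}
In the same way, $X'$ has an irreducible quotient $\tau'$ such that $\tau_1=\nu^{-m}\tau'^\vee$ is a subquotient of $X$. Now $(\pi^\vee)_{[m]}$ is a left factor of $\tau'$, so (\ref{dual sigma}) gives:
\begin{equation}\label{second}
\sigma\text{ is a right factor of }\tau_1,\text{ and }\tau_1\text{ is a left factor of }\pi.
\end{equation}

Fix a line which meets the cuspidal support of $\pi$, and let $[a_i,b_i)_\rho$, $i\in I$, be the segments of $\pi$ on it. We apply \S\ref{section cuts} to $\pi$ with the family $(a_i,b_i)$, and to $\sigma$ with the family $(a_i,b_i-m)$. These two families define the same order on $I$, and therefore the same numbers $g_k$. Put $B_0=\sum_i\delta_{b_i-m}$, and let $\mathsf s$ be the translation $\delta_u\mapsto\delta_{u+m}$, so that $B=\mathsf sB_0$. Set
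\[\alpha=\wt(\tau)-\wt(\sigma)=\wt(\tau_1)-\wt(\sigma).\]

Let $\Omega$ be saturated for the family $(a_i,b_i-m)$, and put $k=|\Omega|$. By Lemma \ref{lower}, $\sigma$ has complementary left and right factors $\sigma_1$ and $\sigma_2$ whose cut
\[C=A+\wt(\sigma_1)=B_0-\wt(\sigma_2)\]
satisfies $C(\Omega)\geq g_k$.

By (\ref{first}), $\sigma_1$ is a left factor of $\tau$. A complementary right factor $\kappa$ has weight $\alpha+\wt(\sigma_2)$, and $\nu^m\kappa$ is a right factor of $\pi$. Hence
\[B-\wt(\nu^m\kappa)=\mathsf s(C-\alpha)\]
is a cut of $\pi$. Lemma \ref{upper} for the set $\Omega+m$ gives $C(\Omega)-\alpha(\Omega)\leq g_k$, so $\alpha(\Omega)\geq0$.

By (\ref{second}), $\sigma_2$ is a right factor of $\tau_1$. A complementary left factor has weight $\alpha+\wt(\sigma_1)$ and is a left factor of $\pi$. Hence $C+\alpha$ is a cut of $\pi$. Lemma \ref{upper} gives $C(\Omega)+\alpha(\Omega)\leq g_k$, so $\alpha(\Omega)\leq0$.

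Lemma \ref{saturated} now shows that $\alpha=0$. Since this holds on every line, $\tau$ and $\sigma$ have the same cuspidal support. In particular $l=n-dm$.
\end{proof}

By part 4) of Proposition \ref{derivatives}, the case of derivatives can be restated as follows.

\begin{corollary}\label{asymmetry}
Let $\pi$ be as in Theorem \ref{vanishing}, and suppose that $k_1+\dots+k_m=k_1'+\dots+k'_m=k$ with $k\neq dm$. Then
\[\Hom_{G_{n-k}}\big(\nu^m\pi^{(k_1,\dots,k_m)},\ {}^{(k'_1,\dots,k'_m)}\pi\big)=0.\]
\end{corollary}

\section{Restriction to the stabilizer of $m$ vectors}

\subsection{Invariant bilinear forms}

Let $1\leq m\leq n$, and write $D_{n,m}=G_{n-m}\ltimes U_{n,m}$ with $U_{n,m}=\M_{n-m,m}$. The characters of $U_{n,m}$ are the $u\mapsto\psi(\tr(\eta u))$ for $\eta\in\M_{m,n-m}$. Each $G_{n-m}$-orbit of rank $r$ contains a matrix $\eta=(0\ \ \xi)$ with $\xi\in\M_{m,r}$ of rank $r$, and the stabilizer of this matrix is $D_{n-m,r}$. The matrices of rank $m$, if there are any, form a single open orbit.

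For a representation $V$ of $D_{n,m}$, let $V(\xi)$ be its space of coinvariants for the character $(0\ \ \xi)$, with the unnormalized action of $D_{n-m,r}$. For $r=0$ we write $V(0)$.

\begin{lemma}\label{step}
Let $V,V'$ be representations of $D_{n,m}$ and let $s\in\Z$. For $\xi$ of rank $r$ as above, put
\[\mathcal E(\xi)=\Bil_{D_{n-m,r}}(V(\xi),V'(-\xi),\nu^{s+r}).\]
\begin{enumerate}[1)]
\item If $\mathcal E(\xi)=0$ whenever $r>0$, then $\dim\Bil_{D_{n,m}}(V,V',\nu^s)\leq\dim\mathcal E(0)$.
\item If $n\geq2m$ and $\mathcal E(\xi)=0$ whenever $r<m$, then $\dim\Bil_{D_{n,m}}(V,V',\nu^s)\leq\dim\mathcal E(I_m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Fourier transform on $U_{n,m}$, the space $V$ is that of compactly supported sections of a $G_{n-m}$-equivariant sheaf on $\M_{m,n-m}$, whose stalks are the twisted coinvariants of $V$ (see \cite[\S\S1, 5]{BZ76}). The same applies to $V'$. Hence $(V\otimes V')_{U_{n,m}}$ is the space of compactly supported sections of an equivariant sheaf with stalk $V(\xi)\otimes V'(-\xi)$ at $(0\ \ \xi)$. The elements of $\Bil_{D_{n,m}}(V,V',\nu^s)$ are the $\nu^s$-equivariant distributions on this sheaf.

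The orbit of $(0\ \ \xi)$ identifies with the set of matrices of rank $r$ in $\M_{r,n-m}$, where integration against the additive Haar measure is a $\nu^{-r}$-equivariant distribution. By Frobenius reciprocity \cite[2.29]{BZ76}, the $\nu^s$-equivariant distributions on the restriction of our sheaf to this orbit therefore form the space $\mathcal E(\xi)$.

The action is algebraic, hence constructive. So a locally closed union of orbits carries no nonzero equivariant distribution if none of its orbits does \cite[6.9, 6.15]{BZ76}. In case 1), it follows that every equivariant distribution is supported at $0$. In case 2), it follows that restriction to the open orbit is injective.
\end{proof}

\begin{lemma}\label{bottom}
Let $\pi$ be as in Theorem \ref{vanishing}, and let $\theta=(\xi_1,\dots,\xi_t)$ be an $m$-datum with $|\theta|\leq n$.
\begin{enumerate}[1)]
\item If $\pi_\theta\neq0$, then $t\leq d-1$. If moreover $|\theta|=dm$, then $t=d-1$ and all the $\xi_j$ have rank $m$.
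\item If $t=d-1$ and all the $\xi_j$ have rank $m$, then $\pi_\theta\simeq\pi_{[m]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every right factor $\omega$ of $\pi$ has depth at most $d$, because $\omega^{(k)}\neq0$ implies $\pi^{(k)}\neq0$. If $\pi_\theta\neq0$, then $\omega_\theta\neq0$ for some right factor $\omega$ of degree $|\theta|$, and Theorem \ref{MW} gives $t+1\leq\lambda_1(\omega)\leq d$. The rest of 1) follows from $|\theta|\leq m(t+1)$.

In case 2) we have $\mu(\theta)=(d^m)$. Let $\omega$ be a right factor of degree $dm$. If $\lambda(\omega)=(d^m)$, then $\omega_\theta$ and the $m$-fold derivative $\omega^{(d,\dots,d)}$ both have dimension one. Otherwise $\lambda(\omega)$, whose parts are at most $d$, does not dominate $(d^m)$, and both spaces vanish. So $\pi_\theta$ has the same composition factors, with multiplicity, as $\pi^{(d,\dots,d)}=\pi_{[m]}$, which is irreducible.
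\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d$ be the depth of $\pi$. For an $m$-datum $\theta=(\xi_1,\dots,\xi_t)$ with $l=n-|\theta|\geq0$, put
\begin{align*}
\mathcal B(\theta)&=\Bil_{D_{l+r_t,r_t}}\big(\pi(\xi_1)\cdots(\xi_t),\ \pi^\vee(-\xi_1)\cdots(-\xi_t),\ \nu^{|\theta|-m}\big),\\
\mathcal B_0(\theta)&=\Bil_{G_l}\big(\pi_\theta,(\pi^\vee)_{-\theta},\nu^{-m}\big).
\end{align*}
We have $\pi(\xi_1)\cdots(\xi_t)(0)=\nu^{|\theta|/2}\pi_\theta$, and similarly for $\pi^\vee$. So when Lemma \ref{step} is applied to $\mathcal B(\theta)$, the space $\mathcal E(0)$ is $\mathcal B_0(\theta)$, and for $\xi$ of positive rank the space $\mathcal E(\xi)$ is $\mathcal B(\xi_1,\dots,\xi_t,\xi)$.

Call $\theta$ \emph{regular} if $t\leq d-1$ and all the $\xi_j$ have rank $m$. By Theorem \ref{vanishing} and Lemma \ref{bottom}, $\mathcal B_0(\theta)=0$ unless $\theta$ is regular and $t=d-1$. In that case $\dim\mathcal B_0(\theta)\leq1$, by Lemma \ref{bottom} and Schur's lemma.

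No extension of a non-regular datum is regular. Part 1) of Lemma \ref{step} and descending induction on $t$ therefore give $\mathcal B(\theta)=0$ for all non-regular $\theta$. Let $\theta_t=(I_m,\dots,I_m)$, with $t$ terms. Applying part 2) of Lemma \ref{step} for $t<d-1$, and part 1) for $t=d-1$, we obtain
\[\dim\mathcal B(\theta_0)\leq\dim\mathcal B(\theta_1)\leq\dots\leq\dim\mathcal B(\theta_{d-1})\leq\dim\mathcal B_0(\theta_{d-1})\leq1.\]
Finally $\mathcal B(\theta_0)=\Bil_{D_{n,m}}(\pi,\pi^\vee,1)$, and this space contains the canonical pairing.
\end{proof}

\begin{rem}
The preprint version of \cite{LM} also suggests (Conjecture 4.7) that $D_{n,m}$-invariant forms on $\pi\times\pi'$ might be unique up to a scalar for any two $m$-homogeneous representations. This stronger statement is false. Let $n=2m$ and $\pi=\chi_1\times\chi_2$, where $\chi_1,\chi_2$ are characters of $G_m$ with $\chi_1/\chi_2$ ramified, and let $\pi'=\nu^{-m}\pi^\vee$. Since $\pi\simeq\chi_2\times\chi_1$, evaluation at the identity gives for $i=1,2$ a linear form on $\pi$ which is $\nu^{m/2}\chi_i$-equivariant under $D_{2m,m}$. Likewise $\pi'$ has a $\nu^{-m/2}\chi_i^{-1}$-equivariant linear form. Their products are two linearly independent invariant forms.
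\end{rem}

\subsection{Unitary representations}\label{section unitary}

For an irreducible unitarizable representation $\pi$ of $G_n$, we denote by $\widehat\pi$ its Hilbert space completion. Every irreducible unitary representation of $G_n$ is of this form.

\begin{prop}\label{restriction}
Let $m\geq1$, and let $\pi$ be an irreducible unitarizable representation of $G_n$ whose segments all have length at least $m$. Then $\widehat\pi|_{D_{n,m}}$ is irreducible. Up to unitary equivalence, it depends only on $n$, $m$ and $\pi_{[m]}$.
\end{prop}
\begin{proof}
A bounded operator $T$ commuting with $D_{n,m}$ defines an invariant bilinear form $(v,v')\mapsto\langle Tv,v'\rangle$ on $\pi\times\overline\pi$, and $\overline\pi\simeq\pi^\vee$. By Theorem \ref{main}, $T$ is a scalar. This proves irreducibility.

For a representation $W$ of $D_{k,m}$, let $\Phi_mW$ be the representation of $D_{k+m,m}$ compactly induced, without normalization, from $D_{k,m}U_{k+m,m}$, where $U_{k+m,m}$ acts on $W$ by the character $(0\ \ I_m)$. Then $(\Phi_mW)(I_m)=W$, and $(\Phi_mW)(\xi)=0$ if $\xi$ has rank less than $m$. For any representation $V$ of $D_{k+m,m}$, the sections supported on the open orbit form a submodule isomorphic to $\Phi_m(V(I_m))$.

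Let $d$ be the depth of $\pi$, and put $W=\pi(I_m)\cdots(I_m)$, with $d-1$ terms. Then $\pi$ contains $S=\Phi_m^{d-1}W$. Suppose that $W(\xi)\neq0$ for some $\xi$ of positive rank. A nonzero representation has a nonzero stalk, so we could continue until we reach rank zero, and obtain an $m$-datum $\theta$ with $t\geq d$ and $\pi_\theta\neq0$. Lemma \ref{bottom} excludes this. So the unipotent radical acts trivially on $W$, and the same lemma gives $W=W(0)\simeq\nu^{dm/2}\pi_{[m]}$. As $\pi_{[m]}$ is a representation of $G_{n-dm}$, we see that $d$ and $S$ depend only on $n$, $m$ and $\pi_{[m]}$.

Repeated application of Lemma \ref{step} gives $\dim\Bil_{D_{n,m}}(S,\overline S,1)\leq1$. So $S$ has only one invariant inner product up to a scalar. By irreducibility $S$ is dense in $\widehat\pi$, and $\widehat\pi|_{D_{n,m}}$ is its completion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unitary}]
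The condition is sufficient by Proposition \ref{restriction}. Conversely, suppose that $\widehat\pi|_{D_{n,m}}$ is irreducible and that the shortest segment of $\pi$ has length $e<m$. Since $D_{n,m}\subset D_{n,e+1}$, we may assume $m=e+1$.

By Tadi\'c's classification \cite{Tad}, $\pi$ is a product of Speh representations and of their complementary series, and within each factor all the segments have the same length. So $\pi=\pi_1\times\pi_2$, where $\pi_1$ and $\pi_2$ are irreducible and unitarizable, the segments of $\pi_1$ have length greater than $e$, and those of $\pi_2$ have length $e$. For real $y$, the representation $\pi'=\pi_1\times\nu^{iy}\pi_2$ is unitarizable and irreducible \cite{Ber}. Its segments have length at least $e$, and $\pi'_{[e]}=\pi_{[e]}$. Choose $y$ so that the central characters of $\pi$ and $\pi'$ differ.

By Proposition \ref{restriction}, there is a unitary $D_{n,e}$-equivalence $T:\widehat\pi\to\widehat\pi'$. Let $g$ belong to the copy of $G_m$ in the lower right corner of $G_n$, which normalizes $D_{n,m}$. The operator $T_g=\widehat\pi'(g)T\widehat\pi(g)^{-1}$ intertwines the actions of $gD_{n,e}g^{-1}$, and this group contains $D_{n,m}$. By Schur's lemma $T_g$ is a multiple of $T$. Hence $T$ intertwines the actions of all the groups $gD_{n,e}g^{-1}$.

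These groups generate $G_n$. Indeed $D_{n,e}$ contains every invertible matrix which differs from the identity in only one of the first $n-e$ rows, and permutation matrices in $G_m$ exchange row $n-e$ with any of the last $e$ rows. So $\pi\simeq\pi'$, contrary to the choice of $y$.
\end{proof}

Bounded operators commuting with $D_{n,m}$ inject into the space of invariant bilinear forms, as in the proof of Proposition \ref{restriction}. The two theorems therefore give a complete answer in the unitarizable case.

\begin{corollary}
Let $\pi$ be an irreducible unitarizable representation of $G_n$, and let $1\leq m\leq n$. All $D_{n,m}$-invariant bilinear forms on $\pi\times\pi^\vee$ are $G_n$-invariant if and only if all the segments of $\pi$ have length at least $m$.
\end{corollary}

\end{document}
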